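\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\MM}{M}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{A short proof of a theorem of Rajchgot and Satriano on three commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether three commuting $d\times d$ matrices always generate an algebra of dimension at most $d$. Rajchgot and Satriano proved that they do when the associated $k[x_1,x_2,x_3]$-module is an extension of a simple module by a cyclic one. We give a short and elementary proof of their theorem, valid over every field. It consists of letting a single $3\times3$ determinant act on the tensor square of the module and computing the result in two ways.
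\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{An overview of the three matrix problem}

Fix a field $k$. This paper concerns a special case of the following question.

\begin{question}\label{qn:main}
Is $\dim k[X_1,\dots,X_n]\leq d$ whenever $X_1,\dots,X_n\in\MM_d(k)$ commute with one another?
\end{question}

For one matrix, the bound is a consequence of the Cayley--Hamilton theorem. For two it is due to Gerstenhaber \cite{Ger} and to Motzkin and Taussky \cite{MT}, and other proofs appear in \cite{BH,LL,Wad,Ber}. For four or more it fails, as Example \ref{ex:four} below recalls.

For three matrices the question is unresolved; see the surveys \cite{Set,HO}. The bound has been verified for the modules studied in \cite{RS} and for several combinatorial families \cite{RSS,CSS,CLS}. For arbitrary triples, a bound linear in $d$ was recently found by Li, Luo, Song, and Zeng \cite{LLSZ}, and improved to $2d-2$ for $d\geq2$ in \cite{LSZ}.

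\subsection{Summary of the main results}

Let $S=k[x_1,x_2,x_3]$. Three commuting matrices make $N=k^d$ into an $S$-module, and the algebra they generate is $S/\ann(N)$. So for $n=3$, Question \ref{qn:main} asks whether every finite-dimensional $S$-module $N$ satisfies
\begin{equation}\label{eqn:bound}
\dim S/\ann(N)\leq\dim N.
\end{equation}
Cyclic modules give equality. Our purpose is to reprove the main theorem of Rajchgot and Satriano, which goes one composition factor further.

\begin{theorem}[{\cite[Theorem 1.5]{RS}}]\label{thm:main}
Let $k$ be any field. Inequality \eqref{eqn:bound} holds for every $S$-module $N$ that fits into an exact sequence
\[
0\to S/I\to N\to S/\m\to0
\]
with $\dim S/I<\infty$ and $\m$ a maximal ideal.
\end{theorem}

We also recover their extension of this result. A finite-dimensional module is called \emph{local Gorenstein} if its socle is simple.

\begin{theorem}[{\cite[Theorem 1.6]{RS}}]\label{thm:general}
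Let $k$ be any field. Inequality \eqref{eqn:bound} holds for every finite direct sum of finite-dimensional $S$-modules of the following kinds:
\begin{enumerate}
\item\label{item:cyc} cyclic modules,
\item\label{item:gor} local Gorenstein modules,
\item\label{item:ext} modules having a submodule $M$ with simple quotient, where $M$ is a direct sum of modules of kinds \eqref{item:cyc} and \eqref{item:gor}.
\end{enumerate}
\end{theorem}

In \cite{RS} the field is assumed to be infinite, but this difference is minor. What is new here is the proof, which rests on the following identity.

\begin{proposition}\label{prop:identity}
Let $\m=(x_1,x_2,x_3)$, and let $v$ and $e$ be elements of an $S$-module $N$ with $\m e\subseteq Sv$. If $g,h\in\m$ satisfy $gv=hv=0$, then
\[
ge\otimes he=he\otimes ge\quad\text{in }N\otimes_kN.
\]
Equivalently, $ge$ and $he$ are linearly dependent over $k$.
\end{proposition}

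The number of variables enters the proof through the cross product. It has to enter somewhere, as the standard example shows.

\begin{example}\label{ex:four}
Let $k[x_1,\dots,x_4]$ act on the vector space with basis $v,e,a,b$ by
\[
x_1v=x_3e=a,\qquad x_2v=x_4e=b,
\]
with all other products of a variable and a basis vector equal to zero. Then $x_3$ and $x_4$ kill $v$, yet $x_3e$ and $x_4e$ are independent. These four $4\times4$ matrices generate an algebra of dimension $5$.
\end{example}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite[\S\S2--4]{RS}. It takes a minimal counter-example and uses Bertini's theorem to show that a certain determinantal ring is Cohen--Macaulay of dimension one. It then selects a non-zero divisor, computes a socle from the Eagon--Northcott resolution, and ends with an induction that uses duality in Artinian Gorenstein rings. The direct calculation in Section \ref{sec:identity} replaces all of these steps. No result of \cite{RS} is assumed, and the only tools are linear algebra and two familiar formulas for the cross product.

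Some of the ideas are borrowed. The dimension count in Section \ref{sec:reformulation} and the deduction of Theorem \ref{thm:general} in Section \ref{sec:general} are adapted from \cite[\S\S2 and 5]{RS}. The minors $x_if_j-x_jf_i$ of Section \ref{sec:identity} are also central in that paper. Doubling the variables and taking determinants of divided differences is the classical method of Bezoutians; see for instance \cite{SS}. Tensor powers of $N$ are applied to Question \ref{qn:main} in a different way in \cite{LSZ}. A connection with the classification of Tor algebras \cite{Wey,AKM} is described in Remark \ref{rmk:tor}.

\subsection*{Notation}
Rings are commutative and unital. Dimensions and tensor products are over $k$ unless a subscript says otherwise. For a ring $B$ and $a,b,c\in B^3$, we write $a\cdot b$ and $a\times b$ for the dot and cross products, and $[a,b,c]=a\cdot(b\times c)$ for the determinant with columns $a,b,c$. Theorem and section numbers in \cite{RS} refer to the arXiv version.

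\section{Reformulating Theorem \ref{thm:main} in terms of linear dependence}
\label{sec:reformulation}

We start by measuring how much the annihilator shrinks when one composition factor is added to a module.

\begin{lemma}\label{l:count}
Let $0\to M\to N\to S/\m\to0$ be an exact sequence of finite-dimensional $S$-modules with $\m$ maximal, and let $e\in N$ map to $1$. Put $I=\ann(M)$ and assume $\dim S/I=\dim M$. Then $Ie$ is a vector space over $S/\m$, and \eqref{eqn:bound} holds if and only if $\dim_{S/\m}Ie\leq1$. This condition is automatic when $I\not\subseteq\m$.
\end{lemma}

\begin{proof}
Since $\m e\subseteq M$, we have $\m Ie=0$. Since $N=M+Se$, the surjection $I\to Ie$ given by $s\mapsto se$ has kernel $\ann(N)$. Therefore
\[
\dim S/\ann(N)=\dim M+\dim Ie,\qquad\text{while}\qquad\dim N=\dim M+\dim S/\m.
\]
This gives the equivalence. If $I\not\subseteq\m$, choose $r\in I$ with $1-r\in\m$. Then $se=sre$ for all $s\in I$, so $re$ spans $Ie$ over $S/\m$.
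\end{proof}

To prove Theorem \ref{thm:main} we may thus assume $I\subseteq\m$, and we must show that any two elements of $Ie$ are dependent over $S/\m$. Taking $v\in N$ to be the image of $1\in S/I$, we see that the following statement suffices.

\begin{proposition}\label{prop:dependent}
Let $\m\subseteq S$ be any maximal ideal, and let $v$ and $e$ be elements of an $S$-module $N$ with $\m e\subseteq Sv$. If $g,h\in\m$ satisfy $gv=hv=0$, then the map
\[
\varphi\colon(S/\m)^2\to N,\qquad(s,t)\mapsto sge+the
\]
is not injective.
\end{proposition}

The map $\varphi$ is well defined because $g\m e=h\m e=0$.

\section{Reducing Proposition \ref{prop:dependent} to the origin}
\label{sec:reduction}

If $S/\m=k$, for example if $k$ is algebraically closed, then a translation of the variables turns Proposition \ref{prop:dependent} into Proposition \ref{prop:identity}. The other maximal ideals are handled by extending scalars.

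\begin{proof}[Proof of Proposition \ref{prop:dependent}, assuming Proposition \ref{prop:identity}]
Let $\bar k$ be an algebraic closure of $k$, and put $\bar S=\bar k\otimes S$ and $\bar N=\bar k\otimes N$. The commuting operators $x_1,x_2,x_3$ on the non-zero finite-dimensional $\bar k$-vector space $\bar S/\m\bar S$ have a common eigenvector, represented by some $\delta\in\bar S$. Its annihilator is an ideal $\n=(x_1-a_1,x_2-a_2,x_3-a_3)$ of $\bar S$ which contains $\m$. Hence
\[
g,h\in\n\qquad\text{and}\qquad\n\,\delta e\subseteq\m\bar Se\subseteq\bar Sv.
\]
After translating $\n$ to the origin, apply Proposition \ref{prop:identity} over $\bar k$ to the elements $v$ and $\delta e$ of $\bar N$. It yields $\lambda,\mu\in\bar k$, not both zero, with $\lambda\delta ge+\mu\delta he=0$. Thus $(\lambda\delta,\mu\delta)$ is a non-zero element of the kernel of $\bar k\otimes\varphi\colon(\bar S/\m\bar S)^2\to\bar N$. Extension of scalars preserves injectivity, so $\varphi$ is not injective.
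\end{proof}

\section{Finishing the proof of Theorem \ref{thm:main}}
\label{sec:identity}

It remains to prove Proposition \ref{prop:identity}. We use the following two formulas, which are valid over any ring:
\begin{align}
(a\times b)\times c&=(a\cdot c)\,b-(b\cdot c)\,a,\label{eqn:triple}\\
[a\times b,c,d]&=(a\cdot c)(b\cdot d)-(b\cdot c)(a\cdot d).\label{eqn:binet}
\end{align}

\begin{lemma}\label{l:det}
Let $B$ be a ring, let $x,y,p,q,w\in B^3$, and put $u=x-y$. Suppose that
\[
x\times p=y\times q=w\times u=0
\]
and that $p-q=\Phi u$ for some $\Phi\in\MM_3(B)$. Then $[w,p,q]=0$.
\end{lemma}

\begin{proof}
The condition $w\times u=0$ says that $w_iu_j=w_ju_i$ for all $i,j$. So every bilinear form $L$ on $B^3$ satisfies $L(w,u)=L(u,w)$, and every alternating one satisfies $L(w,u)=0$. Hence
\begin{align*}
[w,p,q]&=[w,\Phi u,q]&&\text{since $p=q+\Phi u$,}\\
&=[u,\Phi w,q]&&\text{by bilinearity in $(w,u)$,}\\
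&=[x,\Phi w,q]&&\text{since $u=x-y$ and $y\times q=0$,}\\
&=-[x,\Phi w,\Phi u]&&\text{since $q=p-\Phi u$ and $x\times p=0$.}
\end{align*}
The last expression is an alternating bilinear form evaluated at $(w,u)$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
Let $T=k[x_1,x_2,x_3,y_1,y_2,y_3]$ act on $N\otimes N$, with $x_i$ acting as $x_i\otimes1$ and $y_i$ acting as $1\otimes x_i$. Write $x=(x_1,x_2,x_3)$, $y=(y_1,y_2,y_3)$, and $u=x-y$ as vectors in $T^3$. Let $\fa\subseteq T$ be the ideal generated by all $r(x)$ and $r(y)$ with $r\in\ann(v)$. It annihilates $Sv\otimes Sv$.

Choose $f_i\in S$ with $x_ie=f_iv$, and put $p_i=f_i(x)$ and $q_i=f_i(y)$. For every $r\in S$, the difference $r(x)-r(y)$ lies in the ideal generated by $u_1,u_2,u_3$. So there are $\gamma,\eta\in T^3$ and $\Phi\in\MM_3(T)$ with
\begin{equation}\label{eqn:divided}
g(x)-g(y)=\gamma\cdot u,\qquad h(x)-h(y)=\eta\cdot u,\qquad p-q=\Phi u.
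\end{equation}
Put $w=\gamma\times\eta$. We compute $[w,x,y]\,(e\otimes e)$ in two ways.

\emph{First computation.} Since $x_iy_j(e\otimes e)=p_iq_j(v\otimes v)$ for all $i,j$, expanding the determinants gives
\[
[w,x,y]\,(e\otimes e)=[w,p,q]\,(v\otimes v).
\]
We check that Lemma \ref{l:det} applies in $B=T/\fa$. We have $(x_if_j-x_jf_i)v=x_ix_je-x_jx_ie=0$, so $x\times p=y\times q=0$ in $B^3$. Since $g,h\in\ann(v)$, we have $\gamma\cdot u=\eta\cdot u=0$ in $B$, and then $w\times u=0$ in $B^3$ by \eqref{eqn:triple}. The lemma gives $[w,p,q]\in\fa$, and therefore
\[
[w,x,y]\,(e\otimes e)=0.
\]

\emph{Second computation.} By \eqref{eqn:divided}, we can define $c,d\in T$ by
\[
c=\gamma\cdot x-g(x)=\gamma\cdot y-g(y),\qquad d=\eta\cdot x-h(x)=\eta\cdot y-h(y).
\]
As $g(0)=h(0)=0$, the polynomials $c$ and $d$ vanish on setting $x=0$, and also on setting $y=0$. So each of their monomials is divisible by some $x_iy_j$. It follows that $c(e\otimes e)$ and $d(e\otimes e)$ lie in $Sv\otimes Sv$, and are killed by $\fa$. Now \eqref{eqn:binet} gives
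\begin{align*}
[w,x,y]&=\bigl(g(x)+c\bigr)\bigl(h(y)+d\bigr)-\bigl(h(x)+d\bigr)\bigl(g(y)+c\bigr)\\
&=g(x)h(y)-h(x)g(y)+\bigl(g(x)-g(y)\bigr)d-\bigl(h(x)-h(y)\bigr)c.
\end{align*}
The last two terms kill $e\otimes e$, because the coefficients of $d$ and $c$ lie in $\fa$. Therefore
\[
[w,x,y]\,(e\otimes e)=ge\otimes he-he\otimes ge.
\]
Comparing the two computations proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rmk:tor}
In the setting of Theorem \ref{thm:main}, suppose $\sqrt I=\m=(x_1,x_2,x_3)$, and let $H$ be the Koszul homology algebra of $x_1,x_2,x_3$ on $S/I$. The vector $(f_1,f_2,f_3)$ defines a class $z\in H_2$, and the isomorphism $H_3\simeq\soc(S/I)$ identifies $H_1z$ with $Ie$. So the theorem says that $\dim H_1z\leq1$. For $I\subseteq\m^2$, this bound can also be read from the multiplication tables in the classification of such algebras by Weyman \cite{Wey} and Avramov, Kustin, and Miller \cite[Theorem 2.1]{AKM}. That classification is far deeper than the calculation above, and we make no use of it.
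\end{remark}

\section{Proof of Theorem \ref{thm:general}}
\label{sec:general}

We first treat local Gorenstein modules and their extensions.

\begin{lemma}\label{l:gor}
If $M$ is local Gorenstein, then $\dim S/\ann(M)=\dim M$. Moreover, \eqref{eqn:bound} holds for every extension $0\to M\to N\to S/\m\to0$ with $\m$ maximal.
\end{lemma}

\begin{proof}
Since $M$ has a unique minimal non-zero submodule, its $k$-linear dual has a unique maximal submodule and hence is cyclic. The dual has the same dimension and annihilator as $M$, which proves the first claim. For the second, we use Lemma \ref{l:count} and may assume $I=\ann(M)\subseteq\m$. Then $Ie$ is a submodule of $M$ killed by $\m$. It therefore lies in the simple module $\soc(M)$, and so $\dim_{S/\m}Ie\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The annihilator of a direct sum is the intersection of the annihilators, and the colength of an intersection is at most the sum of the colengths. So we may assume that $N$ itself is of one of the three kinds. Kind \eqref{item:cyc} is clear, and kind \eqref{item:gor} is covered by Lemma \ref{l:gor}.

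For kind \eqref{item:ext}, write $N/M\simeq S/\m$ and $M=M_1\oplus\dots\oplus M_r$, where $r\geq1$ and each $M_\ell$ is cyclic or local Gorenstein. The quotient $N_\ell=N/\bigoplus_{j\neq\ell}M_j$ is an extension of $S/\m$ by $M_\ell$, so $\ann(N_\ell)\subseteq\m$. By Theorem \ref{thm:main} or Lemma \ref{l:gor}, it satisfies \eqref{eqn:bound}, which means that $\dim\m/\ann(N_\ell)\leq\dim M_\ell$. The natural map $N\to\bigoplus_\ell N_\ell$ is injective, so $\ann(N)=\bigcap_\ell\ann(N_\ell)$. Consequently
\[
\dim S/\ann(N)\leq\dim S/\m+\sum_\ell\dim\m/\ann(N_\ell)\leq\dim S/\m+\dim M=\dim N.\qedhere
\]
\end{proof}

\end{document}
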